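\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dv}{\mathrm{d}}
\newcommand{\CS}{\mathrm{CS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A short proof of the asymptotic expansion of the\\
Witten--Reshetikhin--Turaev invariants of mapping tori}
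\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Andersen and Petersen on the large level
expansion of the Witten--Reshetikhin--Turaev invariants of mapping tori, in the
gauge theoretic construction of the theory. The proof also removes their
hypotheses on the fixed points, so that an expansion exists for every mapping
class. The character is a sum of oscillatory integrals with complex analytic
phases. Once a phase is in normal form, integration by parts shows that the
integral satisfies Euler differential equations in the level, up to errors of
arbitrarily high order, and the expansion follows. No stationary phase theorem,
Picard--Lefschetz theory or Toeplitz calculus is used.
\end{abstract}

\section{Introduction}

The Witten--Reshetikhin--Turaev TQFT was predicted by Witten \cite{Wi} from
Chern--Simons theory and constructed by Reshetikhin and Turaev \cite{RT} from
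quantum groups. Its mapping class group representations can also be obtained by
quantizing moduli spaces of flat connections, as Axelrod--Della Pietra--Witten
\cite{APW} and Hitchin \cite{Hit} did. The work of Laszlo \cite{La} and of
Andersen--Ueno \cite{AU} identifies the two constructions. The asymptotic
expansion conjecture predicts that the invariant of a $3$-manifold expands, at
large level $k$, in terms indexed by the Chern--Simons values of flat
connections; see \cite{A13}.

The invariant of a mapping torus is a character of these representations. We
study it in the co-prime case, following Andersen and Petersen \cite{AP}. Let
$\bar\Sigma$ be a closed oriented surface of genus $g\ge2$ with a marked point
and a tangent direction there, and let $\Sigma$ be the complement of the point.
Let $\M$ be the moduli space of flat $\mathrm{SU}(n)$ connections on $\Sigma$ with
holonomy around the puncture equal to a given generator $\delta$ of the center.
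It is a compact symplectic manifold of dimension $2n_0$, prequantized by the
Chern--Simons bundle $\mathcal L_{\CS}$ \cite{Fr}. A point $\sigma$ of
Teichm\"uller space makes it a K\"ahler manifold $\M_\sigma$. A mapping class
$\varphi$ acts on $\M$ and on $\mathcal L_{\CS}$. This action, followed by parallel
transport of the Hitchin connection along any fixed path from $\varphi.\sigma$ to
$\sigma$, is an endomorphism $Z^{(k)}_{\CS}(\varphi)$ of
$H^0(\M_\sigma,\mathcal L_{\CS}^k)$.

Let $\M_{T_\varphi}$ be the corresponding moduli space for the mapping torus.
Restriction to a fibre is a surjection $\rho$ from $\M_{T_\varphi}$ onto the fixed
point set $\M^\varphi$. Let $\theta_j\in\R/\Z$ be the values of the Chern--Simons
action $S_{\CS}$ on $\M_{T_\varphi}$, and let $2m_j$ be the maximum of
$\dim\Ker(\dv\varphi_z-I)$ over $z\in\rho(S_{\CS}^{-1}(\theta_j))$. Call a fixed point
$z$ \emph{clean} if $\M^\varphi$ is a submanifold near $z$ and
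$T_z\M^\varphi=\Ker(\dv\varphi_z-I)$. Thus $\M^\varphi$ is \emph{cut out transversely}
when all its points are clean. Put $r=k+n$.

\begin{theorem}\label{main}
Let $\varphi$ be any mapping class.
\begin{enumerate}
\item[(a)] There are an integer $q\ge1$ and constants $c_{j,\alpha,\beta}$ such that
\[
\tr Z^{(k)}_{\CS}(\varphi)\sim\sum_j e^{2\pi i r\theta_j}\,r^{m_j}
\sum_{\alpha=0}^\infty\sum_{\beta=0}^{2n_0-1}
c_{j,\alpha,\beta}\,r^{-\alpha/q}\log(r)^\beta .
\]
\item[(b)] If each $z\in\M^\varphi$ is clean or has $\dim\Ker(\dv\varphi_z-I)\le1$, then
$c_{j,\alpha,\beta}=0$ for $\beta>0$.
\item[(c)] If $\M^\varphi$ is cut out transversely, there are smooth top forms
$\Omega^j_\alpha$ on $\M^\varphi$ such that
\[
\tr Z^{(k)}_{\CS}(\varphi)\sim\sum_j e^{2\pi i r\theta_j}\,r^{m_j}
\sum_{\alpha=0}^\infty r^{-\alpha/2}\int_{\M^\varphi}\Omega^j_\alpha .
\]
\end{enumerate}
\end{theorem}

The sign $\sim$ means that for every $N$ the error is $O(r^{-N})$ when we keep the
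terms in which the power of $r$ is at least $-N$. Top forms are read as densities
if no orientation is chosen. Theorem \ref{main} contains the main theorem of
\cite{AP}, which is Theorem 1.2 there. In the notation of that paper, we have
$n_j=m_j$, $A_j=-q^{-1}\N$ and $B_j=\{0,\dots,2n_0-1\}$, with $B_j=\{0\}$ in case (b).
In \cite{AP}, the expansion in (a) requires each fixed point to satisfy one of the
two conditions in (b), or to be an isolated critical point of a complexified
phase. As there, we do not claim that the leading coefficients are non-zero.

The analytic core of the proof is the following statement.

\begin{theorem}\label{analytic}
Let $f$ be a complex valued real analytic function near $0\in\R^d$, with $f(0)=0$
and $\re f\ge0$. There are a neighbourhood $V$ of $0$ and an integer $q\ge1$ such
that, for every $\phi\in C_c^\infty(V)$,
\[
\int e^{-rf}\phi\,\dv x\sim\sum_{\alpha=0}^\infty\sum_{\beta=0}^{d-1}
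c_{\alpha,\beta}(\phi)\,r^{-\alpha/q}\log(r)^\beta\qquad(r\to+\infty).
\]
If $\dv f_0=0$ and the Hessian of $f$ at $0$ is non-degenerate on a hyperplane,
then no logarithms occur.
\end{theorem}

The idea is that integration by parts works just as well with complex valued
coordinates as with real ones. We may therefore use complex normal forms of $f$
without moving the contour of integration and without extending the amplitude.

Apart from the construction of $Z^{(k)}_{\CS}(\varphi)$, we quote two substantial
results: the expansion of the Bergman kernel, and Hironaka's resolution of
singularities. The second is needed only for (a). Both also underlie the proof in
\cite{AP}, the second through the expansions for real phases quoted there. That
proof uses in addition Malgrange's theorem on holomorphic phases, H\"ormander's
complex stationary phase with parameters and an analytic preparation theorem.
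Here all of these are replaced by Lemma \ref{euler} and a rescaling. The
computation of the Hessian of the phase in \cite{AP} is replaced by the inequality
in Proposition \ref{local}(i).

\begin{remark}
Finite order mapping classes were treated by Andersen \cite{A13}, non-degenerate
fixed points by Charles \cite{Ch}, and clean fixed point sets by Andersen--Petersen
\cite{AP} and Ioos \cite{Io}. Charles and Ioos also compute leading coefficients,
which we do not. The reduction to oscillatory integrals, the phase, and the
analyticity argument of Section \ref{moduli} are due to Andersen and Petersen; we
include proofs. Lemma \ref{toeplitz} is known, see \cite[Section 3]{AP} and
\cite{Io}. Its proof below is a variant of an argument of Andersen \cite{A06}, and
rests on an integration by parts that goes back to Tuynman \cite{Tu}.

The use of resolution for such integrals is due to Atiyah \cite{At} and
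Bernstein--Gelfand \cite{BG}. For real or purely imaginary $f$, the expansion in
Theorem \ref{analytic} is classical \cite{Je,Ma,AGV}. We know of no reference for
general complex $f$. The Euler equations we use are a Laplace transformed form of
Bernstein's functional equation \cite{Be} for the simplest polynomials, and
detecting expansions by products of Euler operators is standard in analysis on
manifolds with corners \cite{Me}.
\end{remark}

The plan is as follows. \textbf{Section \ref{setup}} fixes a general setting of
K\"ahler quantization and recalls the Bergman kernel. \textbf{Section \ref{characters}}
proves Theorem \ref{analytic} and expands the character in that setting.
\textbf{Section \ref{moduli}} specializes to moduli spaces and proves Theorem
\ref{main}.

\section{Hitchin connections and the Bergman kernel}\label{setup}

Let $(M,\omega)$ be a compact symplectic manifold of dimension $d=2n_0>0$, with volume
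form $\Omega=\omega^{n_0}/((2\pi)^{n_0}n_0!)$. Let $L\to M$ be a Hermitian line bundle
with a unitary connection $\nabla$ of curvature $-i\omega$. The $L^2$ product
$\langle\cdot,\cdot\rangle$ on sections of $L^k$ is linear in the first variable.
We fix a constant $n$ and put $r=k+n$.

Let $J_t$, $t\in[0,1]$, be a smooth path of K\"ahler structures on $(M,\omega)$, and let
$H_t$ be the space of $J_t$-holomorphic sections of $L^k$. Let $\varphi$ be a
symplectomorphism taking $J_1$ to $J_0$, with a lift $\tilde\varphi$ to $L$ that
preserves the metric and $\nabla$. It induces a unitary map
$\varphi^{(k)}\colon H_1\to H_0$. We make two assumptions.
\begin{enumerate}
\item[(H)] The $H_t$ form a bundle with a connection whose parallel sections satisfy
$\dot s_t=\mathcal D_ts_t$, where
\[
\mathcal D_t=F_0+r^{-1}\Big(F_1+\nabla_W+\sum_l\nabla_{X_l}\nabla_{Y_l}\Big).
\]
The functions $F_0,F_1$ and the finitely many complex vector fields $W,X_l,Y_l$ are
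smooth in $(t,x)$ and independent of $k$.
\item[(A)] In $J_1$-holomorphic coordinates, $\omega$ and $\varphi$ are real analytic.
\end{enumerate}
Let $\mathcal P\colon H_0\to H_1$ be the parallel transport, and set
$Z^{(k)}(\varphi)=\mathcal P\varphi^{(k)}$.

Let $\eta$ be a $J_1$-holomorphic frame of $L$ on a small coordinate ball $U$. Write
$|\eta|^2=e^{-\Phi}$ and $\eta_0=\eta/|\eta|$. Then $i\partial\bar\partial\Phi=\omega$,
so the Euclidean Laplacian of $\Phi$ is real analytic, and hence so is $\Phi$. Let
$\hat\Phi(x,y)$ be obtained from the power series of $\Phi$ in $(x,\bar x)$ by
replacing $\bar x$ with $\bar y$, and put
\[
\chi(x,y)=\hat\Phi(x,y)-\tfrac12\Phi(x)-\tfrac12\Phi(y).
\]
The Bergman kernel is $K_k(x,y)=\sum_is_i(x)\otimes\overline{s_i(y)}$, where $(s_i)$ is an
orthonormal basis of $H_1$. Let $B_k(x,y)$ be its coefficient in the frame
$\eta_0^k(x)\otimes\overline{\eta_0^k(y)}$. The following theorem of Karabegov and
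Schlichenmaier \cite[(5.3) and Theorem 5.6]{KS} rests on \cite{BS}.

\begin{theorem}\label{bergman}
On compact sets disjoint from the diagonal, $|K_k|=O(k^{-N})$ uniformly, for every
$N$. If $U$ is small enough, there are smooth functions $b_l$ on $U\times U$ such that,
for every $N$ and uniformly on compact sets,
\[
B_k=k^{n_0}e^{k\chi}\sum_{l<N}k^{-l}b_l+O(k^{n_0-N}).
\]
\end{theorem}

Integrating over the diagonal gives $\dim H_1=O(k^{n_0})$.

\section{Asymptotics of quantum characters}\label{characters}

\subsection{Reduction to oscillatory integrals}

Let $\pi$ be the orthogonal projection onto $H_1$.

\begin{lemma}\label{toeplitz}
There are smooth functions $g_l$ on $M$ such that, for every $N$, the operator
$\mathcal P-\sum_{l<N}r^{-l}\pi g_l\colon H_0\to H_1$ has norm $O(r^{-N})$.
\end{lemma}

\begin{proof}
Let $s\in H_t$ and $s'\in H_\tau$. The form $-i\omega(X,\bar X)$ is positive on
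$T^{1,0}_\tau M$ and negative on $T^{0,1}_tM$. So every complex vector field splits
uniquely as $X=X'+X''$, with $X'$ in the first bundle and $X''$ in the second. We have
$\nabla_{X''}s=0$ and $\nabla_{\overline{X'}}s'=0$. Put $D_Xg=-\Div(gX')$ for a function
$g$. Integration by parts gives
$\langle g\nabla_{X'}\xi,s'\rangle=\langle(D_Xg)\xi,s'\rangle$ for every smooth section
$\xi$. Also $\nabla_{X''}\nabla_Ys=\nabla_{[X'',Y]}s-ik\omega(X'',Y)s$. Hence
\begin{align*}
\langle g\nabla_Xs,s'\rangle&=\langle(D_Xg)s,s'\rangle,\\
\langle g\nabla_X\nabla_Ys,s'\rangle&=
\big\langle\big(D_YD_Xg+D_{[X'',Y]}g-ik\omega(X'',Y)g\big)s,s'\big\rangle .
\end{align*}
Since $k/r=1-n/r$, assumption (H) gives
\begin{equation}\label{pairing}
\langle g\,\mathcal D_ts,s'\rangle=\langle(Gg+r^{-1}Rg)s,s'\rangle ,
\end{equation}
where the function $G$ and the differential operator $R$ on functions are smooth in
$(t,\tau)$ and independent of $k$.

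Let $s_t$ be parallel. Taking $\tau=t$ and $g=1$ in \eqref{pairing} gives
$\frac{\dv}{\dv t}\|s_t\|^2\le C\|s_t\|^2$. Thus $\|s_t\|=O(\|s_0\|)$, uniformly in $k$
and $t$.

Now take $\tau=1$ and fix $s'\in H_1$. Solve successively the ordinary differential
equations
\[
\dot g_{l,t}+Gg_{l,t}=-Rg_{l-1,t},\qquad
g_{-1,t}=0,\quad g_{0,1}=1,\quad g_{l,1}=0\ \ (l>0).
\]
By \eqref{pairing},
\[
\frac{\dv}{\dv t}\Big\langle\sum_{l<N}r^{-l}g_{l,t}s_t,s'\Big\rangle
=r^{-N}\langle(Rg_{N-1,t})s_t,s'\rangle=O\big(r^{-N}\|s_0\|\|s'\|\big).
\]
Integration over $[0,1]$ proves the lemma with $g_l=g_{l,0}$.
\end{proof}

For each $z$ in the fixed point set $M^\varphi$, choose $\theta(z)\in\R$ such that
$\tilde\varphi$ acts on $L_z$ by $e^{2\pi i\theta(z)}$.

\begin{proposition}\label{local}
Each $z\in M^\varphi$ has a coordinate neighbourhood $U_z$ carrying a complex valued
real analytic function $f_z$, such that the following hold.
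\begin{enumerate}
\item[(i)] $f_z(z)=0$, $\dv f_z$ vanishes at every fixed point in $U_z$, and
$\re f_z(x)\ge\kappa|x-\varphi(x)|^2$ for some $\kappa>0$.
\item[(ii)] Suppose that finitely many open sets $V_z\subset U_z$ cover $M^\varphi$. Then
there are $\phi_{z,l}\in C_c^\infty(V_z)$ such that, for every $N$,
\[
\tr Z^{(k)}(\varphi)=\sum_ze^{2\pi ir\theta(z)}\sum_{l<N}r^{n_0-l}
\int e^{-rf_z}\phi_{z,l}\,\dv x+O(r^{n_0-N}).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take $U$ as in Section \ref{setup}, centered at $z$, and a smaller ball $U_z$ with
$\varphi(U_z)\subset U$. Write $\tilde\varphi\,\eta_0(x)=e^{i\psi(x)}\eta_0(\varphi x)$ with
$\psi(z)=2\pi\theta(z)$, and define
\[
P(x)=i\psi(x)+\chi(x,\varphi x),\qquad f_z=2\pi i\theta(z)-P .
\]

(i) As $\chi$ vanishes on the diagonal, $f_z(z)=0$. The connection form of $\eta_0$ is
$\Theta=\frac12(\bar\partial\Phi-\partial\Phi)$. Since $\tilde\varphi$ preserves $\nabla$,
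we have $i\,\dv\psi=\Theta-\varphi^*\Theta$. In particular $\psi$ and $f_z$ are real
analytic. On the diagonal, $\dv_x\chi=-\Theta$ and $\dv_y\chi=\Theta$. So at a fixed point
the differential of $\chi(x,\varphi x)$ is $\varphi^*\Theta-\Theta$, and $\dv P=0$. Finally,
$-2\re\chi$ is Calabi's diastasis \cite{Ca}. With $\xi=x-y$,
\begin{align*}
-2\re\chi(x,y)&=\hat\Phi(x,x)-\hat\Phi(x,y)-\hat\Phi(y,x)+\hat\Phi(y,y)\\
&=\sum_{i,l}\xi_i\bar\xi_l\int_0^1\!\!\int_0^1
\frac{\partial^2\hat\Phi}{\partial x_i\partial\bar y_l}(y+s\xi,y+t\xi)\,\dv s\,\dv t .
\end{align*}
For small $U$, the matrix in the integral is close to the positive definite matrix of
$\partial\bar\partial\Phi$ at $z$. Hence $-\re\chi(x,y)\ge\kappa|x-y|^2$.

(ii) By Lemma \ref{toeplitz} and the bound on $\dim H_1$,
\[
\tr Z^{(k)}(\varphi)=\sum_{l<N}r^{-l}\tr(\pi g_l\varphi^{(k)})+O(r^{n_0-N}).
\]
Since $\varphi$ preserves $\Omega$, for any smooth function $g$ we have
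\[
\tr(\pi g\varphi^{(k)})=\sum_i\langle g\varphi^{(k)}s_i,s_i\rangle
=\int_Mg(\varphi x)\sum_i\big(\tilde\varphi^k s_i(x),s_i(\varphi x)\big)\,\Omega(x),
\]
where $(\cdot,\cdot)$ is the fibre metric. The last sum has modulus $|K_k(x,\varphi x)|$,
so it is $O(k^{-\infty})$ outside any neighbourhood of $M^\varphi$. On $U_z$ it equals
$e^{ik\psi(x)}B_k(x,\varphi x)$. Insert cut-off functions supported in the $V_z$ whose
sum is $1$ near $M^\varphi$, and apply Theorem \ref{bergman}. This gives an expansion in
powers of $k$ whose coefficients are integrals of $e^{kP}$ against smooth amplitudes.
It remains to write $e^{kP}=e^{rP}e^{-nP}$ and to expand the powers of $k=r-n$ in powers
of $r$.
\end{proof}

\begin{remark}
We need only the local phases $P$, but they do yield the global phase of
\cite[Theorem 1.1]{AP}. Replacing $\eta$ by $e^g\eta$ adds $i\im(g(y)-g(x))$ to $\chi$ and
$\im(g-g\circ\varphi)$ to $\psi$, so the $P$ agree modulo $2\pi i$ near $M^\varphi$. The
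resulting function is critical along the analytic set $M^\varphi$, hence locally constant
on it, and so has a $\C$-valued lift nearby. One then interpolates between this lift and
the constant $-1$ with a cut-off function.
\end{remark}

\subsection{Expansion of the integrals and of the character}

Let $C\subset\R^d$ be an open cube centered at $0$, with coordinates $y$. Let
$w_1,\dots,w_d$ be smooth \emph{complex valued} functions on $C$ such that
$\dv w=\dv w_1\wedge\dots\wedge\dv w_d$ vanishes nowhere. Let $a\in\N^d$ be non-zero, and
put $S=\{i:a_i>0\}$ and $q=\prod_{i\in S}a_i$. We consider two cases, monomial and
diagonal.
\begin{enumerate}
\item[(M)] $f=w^a$, each $w_i$ vanishes on $\{y_i=0\}$, $Q$ is an orthant of $C$, and
$\mu=d$.
\item[(D)] $f=\sum_{i\in S}w_i^{a_i}$, $Q=C$, and $\mu=1$.
\end{enumerate}

\begin{lemma}\label{euler}
In either case, if $\re f\ge0$ and $\phi\in C_c^\infty(C)$, then
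\[
\int_Qe^{-rf}\phi\,\dv w\sim\sum_{\alpha=0}^\infty\sum_{\beta<\mu}
c_{\alpha,\beta}\,r^{-\alpha/q}\log(r)^\beta .
\]
\end{lemma}

\begin{proof}
Let $\partial_1,\dots,\partial_d$ be the complex vector fields dual to
$\dv w_1,\dots,\dv w_d$, and let $e_i$ be the standard basis of $\Z^d$. For $b\in\N^d$ put
\[
I_b(\phi)=\int_Qe^{-rf}w^b\phi\,\dv w .
\]
This is a smooth bounded function of $r\ge1$. For $i\in S$, let $w^{\nu_i}$ be the monomial
of $f$ that contains $w_i$, so that $w_i\partial_if=a_iw^{\nu_i}$. Apply Stokes' theorem
to $e^{-rf}w^{b+e_i}\phi\bigwedge_{l\ne i}\dv w_l$. There is no boundary term, since in case
(M) either $w_i$ or one of the $\dv w_l$ restricts to zero on each face. We obtain
\begin{equation}\label{parts}
a_i\,r\,I_{b+\nu_i}(\phi)=(b_i+1)I_b(\phi)+I_{b+e_i}(\partial_i\phi).
\end{equation}
The Euler operator $\E=r\,\dv/\dv r$ multiplies the integrand by $-rf$. So \eqref{parts}
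gives
\begin{align}
\Big(\E+\frac{b_i+1}{a_i}\Big)I_b(\phi)&=-\frac1{a_i}I_{b+e_i}(\partial_i\phi)
&&\text{for each $i\in S$, in case (M),}\label{eqM}\\
\Big(\E+\sum_{i\in S}\frac{b_i+1}{a_i}\Big)I_b(\phi)
&=-\sum_{i\in S}\frac1{a_i}I_{b+e_i}(\partial_i\phi)
&&\text{in case (D).}\label{eqD}
\end{align}

Let $\lambda(b)\in q^{-1}\N$ be the minimum in case (M), and the sum in case (D), of the
numbers $(b_i+1)/a_i$ with $i\in S$. For $\alpha\in\N$, let $\F_\alpha$ be the linear span of
all the functions $I_b(\phi)$ with $\lambda(b)\ge\alpha/q$ and $\phi\in C_c^\infty(C)$. By
\eqref{eqM} and \eqref{eqD}, $\E$ preserves each $\F_\alpha$. Moreover
\begin{equation}\label{raise}
(\E+\alpha/q)^\mu\F_\alpha\subset\F_{\alpha+1}.
\end{equation}
Indeed, only generators with $\lambda(b)=\alpha/q$ need checking. In case (D) the claim is
\eqref{eqD}. In case (M), each application of \eqref{eqM} raises one of the $b_i$ at which
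the minimum is attained, and there are at most $d$ of these.

Fix an integer $N\ge1$. If $\lambda(b)>dN$, then $b_i\ge Na_i$ for all $i\in S$ in case (M),
and for some $i\in S$ in case (D). In both cases $b-N\nu_i\in\N^d$ for some $i$. The right
side of \eqref{parts} has the form $I_b(\phi')$, so $N$ applications of \eqref{parts} give
$I_b(\phi)=r^{-N}I_{b-N\nu_i}(\phi'')=O(r^{-N})$. Together with \eqref{raise}, this proves
\begin{equation}\label{ode}
\Pi\,I_0(\phi)=O(r^{-N}),\qquad\text{where}\quad
\Pi=\prod_{\alpha=0}^{qdN}(\E+\alpha/q)^\mu .
\end{equation}

It remains to solve this equation. Put $N'=N-1/(2q)$. If $h=O(r^{-N'})$ and
$\lambda\ne N'$, then $(\E+\lambda)G=h$ has the solution
\[
G(r)=r^{-\lambda}\int_{r_0}^rt^{\lambda-1}h(t)\,\dv t=O(r^{-N'}),
\]
where $r_0=\infty$ if $\lambda<N'$ and $r_0=1$ if $\lambda>N'$. Treating the factors of $\Pi$
one at a time, we find from \eqref{ode} a function $G=O(r^{-N'})$ with
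$\Pi(I_0(\phi)-G)=0$. The kernel of $\Pi$ is spanned by functions
$r^{-\alpha/q}\log(r)^\beta$ with $\beta<\mu$. These have distinct orders of growth, so the
coefficients with $\alpha/q<N'$ do not change when $N$ increases.
\end{proof}

We use Hironaka's theorem \cite{Hir} in the form stated by Atiyah \cite{At}.

\begin{theorem}\label{hironaka}
Let $F\not\equiv0$ be a real valued real analytic function near $0\in\R^d$. There are a real
analytic manifold $Y$ of dimension $d$ and a proper analytic map $\varpi$ from $Y$ to a
neighbourhood of $0$ with the following properties. The map $\varpi$ is a diffeomorphism
over $\{F\ne0\}$. Each point of $Y$ is the center of analytic coordinates in which
$F\circ\varpi$ is a monomial times a nowhere vanishing analytic function.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{analytic}]
We may assume $f\not\equiv0$. Apply Theorem \ref{hironaka} to $F=f\bar f$, and take such
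coordinates $y$ at a point of $\varpi^{-1}(0)$. Then $f\circ\varpi$ divides a monomial in the
factorial ring $\C\{y\}$ of convergent power series. Hence $f\circ\varpi=y^a\varepsilon(y)$,
where $\varepsilon(0)\ne0$, and $a\ne0$ because $f(0)=0$. Choose $i$ with $a_i>0$, and put
$w_i=y_i\varepsilon^{1/a_i}$ and $w_l=y_l$ for $l\ne i$. On a small cube, $\dv w\ne0$ and
$f\circ\varpi=w^a$. The Jacobian of $\varpi$ does not vanish off the coordinate hyperplanes,
so it has constant sign on each open orthant. By properness, finitely many such cubes cover
$\varpi^{-1}(V)$ when $V$ is small. A change of variables and a partition of unity now write
$\int e^{-rf}\phi\,\dv x$ as a finite sum of integrals of type (M), and Lemma \ref{euler}
applies.

For the last assertion, choose linear coordinates $(u,v)\in\R^{d-1}\times\R$ with
$\partial_u^2f(0)$ invertible, and extend $f$ holomorphically. The Morse lemma with a
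parameter gives holomorphic coordinates $(w_1,\dots,w_{d-1},v)$, centered at $0$, in which
\[
f=w_1^2+\dots+w_{d-1}^2+g(v),\qquad g(0)=0 .
\]
(Solve $\partial_uf=0$ for $u=u(v)$, write $f-f(u(v),v)$ as a quadratic form in $u-u(v)$, and
complete the squares.) If $g\equiv0$, put $w_d=v$. Otherwise $g=w_d^m$ for some $m\geq1$ and
some holomorphic coordinate $w_d=w_d(v)$. Restricting the $w_i$ to $\R^d$ puts us in case
(D), where there are no logarithms.
\end{proof}

We can now expand the character. Put $m(z)=\frac12\dim\Ker(\dv\varphi_z-I)$ for
$z\in M^\varphi$.

\begin{theorem}\label{general}
Assume \textup{(H)} and \textup{(A)}. There are an even integer $q$ and finitely many fixed
points $z$ such that
\[
\tr Z^{(k)}(\varphi)\sim\sum_ze^{2\pi ir\theta(z)}\,r^{m(z)}
\sum_{\alpha=0}^\infty\sum_{\beta=0}^{d-1}c_{z,\alpha,\beta}\,r^{-\alpha/q}\log(r)^\beta .
\]
If each fixed point is clean or has $2m(z)\le1$, there are no logarithms. If all fixed
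points are clean, one can take $q=2$, and each $c_{z,\alpha,0}$ is the integral of a smooth
density on $M^\varphi$ supported near $z$.
\end{theorem}

\begin{proof}
Fix $z\in M^\varphi$, and let $p=d-2m(z)$ be the rank of $\dv\varphi_z-I$. Among the $d$ real
components of $x-\varphi(x)$, choose $p$ whose differentials at $z$ are independent. Call
them $u=(u_1,\dots,u_p)$, and complete them to analytic coordinates $(u,v)$ centered at $z$.
By Proposition \ref{local}(i), the function $f=f_z$ satisfies
\begin{equation}\label{coercive}
\re f\ge\kappa|u|^2 .
\end{equation}
We study $I(r)=\int e^{-rf}\phi\,\dv u\,\dv v$ for $\phi$ supported in a small neighbourhood
$V_z$ of $z$.

\emph{Any fixed point.} Theorem \ref{analytic} expands $I(r)$, with a denominator $q$ that
does not depend on $\phi$. By \eqref{coercive}, $I(r)=O(r^{-p/2})$. So all terms with
$\alpha/q<p/2$ vanish.

\emph{The case $2m(z)\le1$.} If $m(z)=0$, then $z$ is an isolated clean point, which is
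treated below. Otherwise $p=d-1$. Since $f$ and $\dv f$ vanish at $z$, \eqref{coercive} shows
that the symmetric matrix $H=\partial_u^2f(z)$ has positive definite real part. It is
invertible, because $\re(\bar\xi^{\,t}H\xi)=\bar\xi^{\,t}(\re H)\xi>0$ for $\xi\ne0$. By
Theorem \ref{analytic}, the expansion of $I(r)$ has no logarithms.

\emph{The clean case.} Near $z$, the set $M^\varphi$ is a submanifold of dimension $d-p$
contained in $\{u=0\}$, so it equals $\{u=0\}$. There $\dv f=0$, and hence $f=0$. Taylor's
formula gives $f=u^th(u,v)u$ for a smooth matrix $h$. With $\epsilon=r^{-1/2}$ and
$u=\epsilon\xi$,
\[
I(r)=\epsilon^p\int\Big(\int e^{-\xi^th(\epsilon\xi,v)\xi}\,\phi(\epsilon\xi,v)\,\dv\xi\Big)\dv v .
\]
By \eqref{coercive}, the integrand and each of its derivatives in $(\epsilon,v)$ are bounded
by a polynomial in $|\xi|$ times $e^{-\kappa|\xi|^2}$. So the inner integral is smooth in
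$(\epsilon,v)$ up to $\epsilon=0$, with compact support in $v$. Its Taylor series
$\sum_\alpha\epsilon^\alpha\phi_\alpha(v)$ gives
\[
I(r)\sim r^{-p/2}\sum_{\alpha=0}^\infty r^{-\alpha/2}\int_{M^\varphi}\phi_\alpha(v)\,\dv v .
\]

Finally, cover the compact set $M^\varphi$ by finitely many $V_z$, and insert these
expansions in Proposition \ref{local}(ii). Since $n_0-p/2=m(z)$, the theorem follows on
taking for $q$ an even common multiple of the denominators.
\end{proof}

\section{Moduli spaces and the WRT-TQFT}\label{moduli}

\begin{proof}[Proof of Theorem \ref{main}]
Take $M=\M$ and $L=\mathcal L_{\CS}$, and let $J_t$ be induced by the chosen path from
$\varphi.\sigma$ to $\sigma$. Assumption (H), with $r=k+n$, is the explicit formula for the
connection of \cite{APW,Hit}. It is written in exactly this form at the end of
\cite[Section 3]{A06}.

We check (A). The space $\M$ is the quotient of the real algebraic manifold
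\[
\mathcal R=\Big\{(A_i,B_i)\in\mathrm{SU}(n)^{2g}:\ \prod_i[A_i,B_i]=\delta\Big\}
\]
by the free conjugation action of $\mathrm{PU}(n)$, so it is a real analytic manifold. The
map $\varphi$ is given by words in the $A_i,B_i$, and $\omega$ by Goldman's cup product
formula \cite{Go}, which is polynomial in the holonomies. Both are therefore analytic. Near
$\mathcal R$, the solutions of the same equation in $\mathrm{SL}(n,\C)$ form a complex
manifold, which parametrizes a holomorphic family of vector bundles on
$(\bar\Sigma,\sigma)$. These bundles are stable on $\mathcal R$ by \cite{NS}, and hence
nearby. The classifying map to the moduli space $\M_\sigma$ of stable bundles is holomorphic,
so its restriction to $\mathcal R$ is real analytic. This restriction induces the
Narasimhan--Seshadri diffeomorphism $\M\to\M_\sigma$, which is thus analytic, with analytic
inverse. This proves (A).

The lift of $\varphi$ to $\mathcal L_{\CS}$ acts on the fibre over $\rho(x)$ by
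$\exp(2\pi iS_{\CS}(x))$ \cite{Fr,AJHM}. Hence each $\theta(z)$ is one of the $\theta_j$ modulo
$\Z$, and then $m_j-m(z)\in\frac12\N$. As $r$ is an integer and $q$ is even, collecting the
terms of Theorem \ref{general} that belong to the same $\theta_j$ gives (a), (b) and (c).
\end{proof}

\end{document}
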